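\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\toL}{\xrightarrow{\,d\,}}

\title{A counting proof of the local limit of the fixed point forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
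The fixed point forest is the graph on permutations of size $n$ in which the children of a
permutation arise by moving one of its fixed points to the front. Johnson, Schilling and Slivken
used Stein's method to show that its local weak limit is a tree built from Poisson point processes.
We give a short proof by counting. Seen from the $r$-th ancestor of a typical vertex, the $r$-ball
around that vertex is described by a single finite word, and the limiting law of this word takes
one application of inclusion--exclusion. The same count leads to short proofs of their Poisson and
geometric limit laws for the distances to the nearest and farthest leaves, including the
convergence of all moments.
\end{abstract}

\section{Introduction}

\subsection{The forest}

Think of a permutation $\pi\in\mathfrak{S}_n$ as a deck with card $\pi(i)$ in position $i$, written
from left to right. If the first card is $a\neq 1$, sliding it into position $a$ produces the
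\defn{parent} of $\pi$. If the first card is $1$, then $\pi$ has no parent and is called a
\defn{base}. Conversely, each child of $\pi$ is obtained by \defn{bumping} a fixed point $i\neq1$,
that is, by moving card $i$ from position $i$ to the front. A \defn{leaf} is a permutation with no
children.

Joining each permutation to its parent gives the \defn{fixed point forest} $F_n$, first studied by
McKinley~\cite{McKinley}. It has no cycles: along a cycle of parent steps, the largest card to
appear in front would be sent to its own position, where moves of smaller cards could never
dislodge it.

Let $\pi_n$ be uniform on $\mathfrak{S}_n$. The main theorem of Johnson, Schilling and
Slivken~\cite[Theorem~3.5]{JSS} says that $F_n$, rooted at $\pi_n$, converges locally to an explicit
random tree $T$. The purpose of this paper is to give an elementary proof, which occupies
Section~\ref{sec:lwc} and ends in Theorem~\ref{thm:lwc}. Sections~\ref{sec:paths}
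and~\ref{sec:distributions} are not needed for it. They reprove the other theorem of \cite{JSS}, on
the distances from $\pi_n$ to the leaves below it (Theorem~\ref{thm:limits}).
We first describe the argument informally.

\subsection{Looking towards the leaves}

The \defn{separation} of the card in position $i$ is $\pi(i)-i$. Listing the separations from left
to right gives the \defn{separation word} of $\pi$, whose zeros are the fixed points. Bumping the
fixed point $i$ moves each card in front of it one place to the right, so it acts on this word by
\begin{equation}\label{eq:bump}
  y\,0\,z\;\longmapsto\;(i-1)\,y^-z,
\end{equation}
where $y^-$ is the word $y$ with every letter lowered by one.

\begin{example}
Write $\bar k$ for $-k$. The separation word of $412536$ is $3\,\bar1\,\bar1\,1\,\bar2\,0$. Bumping
$6$ gives $641253$, with word $5\,2\,\bar2\,\bar2\,0\,\bar3$. The letter $1$ has become a $0$, and
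card $5$ can now be bumped.
\end{example}

The new first letter in \eqref{eq:bump} is usually too large to matter, and only the letters
$0,\ldots,K-1$ can be bumped within $K$ steps. So $K$ generations of descendants can usually be read
from the subword formed by these letters. We will see that this subword equals a given word $w$
with probability tending to $e^{-K}/\abs{w}!$, where $\abs{w}$ is the length of $w$.

\subsection{Looking towards the base}

Following the parent steps of $\pi_n$ would require us to track its first few cards jointly with
its negative separations. We avoid this by never taking a parent step in $F_n$. The $r$-ball around
a vertex lies within $2r$ generations below its $r$-th ancestor. Since all permutations are equally
likely, we can count vertices with a given $r$-ball by running over all possible ancestors and
looking down from each. This count misses some vertices and so gives only a lower bound. That is
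enough, because the lower bounds add up to one in the limit.

\subsection{Comparison to earlier work}

The tree $T$, the encoding by separations, and the discarding of permutations with a small
separation near the front are all from \cite{JSS}. The proof there conditions on
$\pi_n(1),\ldots,\pi_n(r)$, constructs monotone size-bias couplings, and applies a multivariate
Poisson approximation theorem. It then passes to weak convergence of point processes and finishes
with the continuous mapping theorem. We know of no other proof, and ours uses none of these steps.
(Stein's method also gives an explicit total variation bound for the separated positions
\cite[Proposition~3.3]{JSS}. This is not part of the theorem, and we do not recover it.)

Regan and Slivken~\cite[Section~4]{RS} describe the descendants of the root of $T$ by the words we
use, and they observe that the limiting word has law $e^{-K}/\abs{w}!$. They quote the convergence
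itself from \cite{JSS}. Recovering the neighborhood of a uniform vertex from the law of its
descendants is an idea of Aldous~\cite[Section~4]{Aldous}; we carry out the count directly and use
no result from his paper. Inclusion--exclusion for permutations with restricted positions is
classical (see, for instance, \cite{Kaplansky}). Our contribution is to combine these ideas, with
Proposition~\ref{prop:ancestor} identifying the outcome as $T$.

For Theorem~\ref{thm:limits} we keep the overall plan of \cite{JSS}, including the two extremal
bumping rules, the Yule process, the product bound on path lengths, and the final use of
Cauchy--Schwarz. Two steps are new. A comparison of counters replaces the rearrangements of paths,
and a union bound replaces the switching argument and the coupling with a Yule process.

\section{The limiting objects}

\subsection{Local weak convergence}

For a rooted graph $G$, let $G(r)$ be the subgraph induced by the vertices within distance $r$ of
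the root. Random rooted graphs $G_n$ converge to $G$ in the \defn{local weak sense} if
$\P[G_n(r)\cong H]\to\P[G(r)\cong H]$ for every $r\geq0$ and every finite rooted graph $H$, where
$\cong$ denotes rooted isomorphism. We always root $F_n$ at $\pi_n$.

\subsection{The limit tree}

A \defn{configuration} is a family $\xi=(\xi_k)_{k\in\ZZ}$ of disjoint finite subsets of $[0,1]$. We
say that the points of $\xi_k$ have \defn{label} $k$. If $x$ has label $0$, then \defn{bumping} $x$
deletes it and lowers by one the label of every point to its left; call the result $f(\xi,x)$. If $u$
is not a point of $\xi$, let $b(\xi,u)$ be obtained by raising by one the label of every point to the
left of $u$ and adding $u$ with label $0$. Thus $f(b(\xi,u),u)=\xi$. The following is the
construction of \cite[Section~2.2]{JSS}.

\begin{definition}
Let $\xi=(\xi_k)_{k\in\ZZ}$ consist of Poisson point processes of unit intensity on $[0,1]$, and let
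$U_1,U_2,\ldots$ be uniform on $[0,1]$, all independent. Each vertex $v$ of the tree $T$ carries a
configuration $\xi^v$. The root $\rho=\rho_0$ carries $\xi$, and it has ancestors
$\rho_1,\rho_2,\ldots$ with $\xi^{\rho_i}=b(\xi^{\rho_{i-1}},U_i)$. Every vertex $v$ has one child for
each point $x$ of label $0$ in $\xi^v$, and this child carries $f(\xi^v,x)$. For $i\geq1$, the child
of $\rho_i$ given by $x=U_i$ is $\rho_{i-1}$.
\end{definition}

Almost surely all the points involved are distinct and $T$ is locally finite.

\section{Local weak convergence of the forest}\label{sec:lwc}

Fix $K\geq1$ and let $A=\{0,\ldots,K-1\}$. For a permutation $\pi$, let $W(\pi)$ be its separation
word with all letters outside $A$ erased. For a vertex $v$ of $T$, let $W(v)$ be the word listing from
left to right those labels of $\xi^v$ that lie in $A$. Call $\pi$ \defn{good} if none of its first $K$
cards has separation in $A$. By a union bound,
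\begin{equation}\label{eq:good}
  \P[\pi_n\text{ is not good}]\leq K^2/n.
\end{equation}

Given a word $w$, define a tree $D(w)$ as follows. Its root, in generation $0$, carries $w$. A vertex
has one child for each way of writing its word as $y0z$, and this child carries $y^-z$. A vertex in
generation $r$ is thus specified by the places in $w$ of the $r$ letters bumped to reach it, listed in
order.

\begin{lemma}\label{lem:tree}
Let $v$ be a vertex of $T$ or a good permutation. Matching points or cards with their letters in $W(v)$
identifies the tree of descendants of $v$ with $D(W(v))$ down to generation $K$.
\end{lemma}

\begin{proof}
In $T$, the labels follow the rule $y0z\mapsto y^-z$. Each step lowers a label by one or leaves it
alone. Hence a point with label outside $A$ cannot be bumped within $K$ steps, and it may be erased.

For a permutation, \eqref{eq:bump} is the same rule, except that $i=1$ is forbidden and a new letter
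$i-1$ appears. Consider a card that has not yet been bumped and has separation $0$ after fewer than
$K$ steps. It began with separation in $A$, hence in a position greater than $K$, and it has not moved
left. So its position satisfies $i>K$. Bumping it is therefore allowed, and the new letter
$i-1\geq K$ lies outside $A$ and may be erased as before.
\end{proof}

\begin{proposition}\label{prop:word}
For every word $w$ on $A$, we have $\P[W(\pi_n)=w]\to e^{-K}/\abs{w}!$ as $n\to\infty$.
\end{proposition}

\begin{proof}
An \defn{occurrence} of a word $u=u_1\cdots u_k$ is a set of positions $i_1<\cdots<i_k$ with
$\pi_n(i_t)=i_t+u_t$ for all $t$. Let $Z(u)$ be the number of occurrences. A given set of $k$ positions
is an occurrence with probability $(n-k)!/n!$ if the numbers $i_t+u_t$ are distinct elements of
$\{1,\ldots,n\}$, and with probability $0$ otherwise. For fixed $u$, the second case covers only
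$O(n^{k-1})$ of the $\binom nk$ sets. Hence
\begin{equation}\label{eq:occ}
  \E Z(u)\leq\frac1{k!}\qquad\text{and}\qquad \E Z(u)\to\frac1{k!}.
\end{equation}

Let $m=\abs{w}$. Let $Y_j$ count the pairs $(I,J)$ in which $I$ is an occurrence of $w$ and $J$ is a set
of $j$ other positions with separations in $A$. For fixed $I$, the sum of $(-1)^{\abs{J}}$ over all $J$
is $1$ if no such other position exists and is $0$ otherwise. Thus
\[
  \1\{W(\pi_n)=w\}=\sum_{j\geq0}(-1)^jY_j.
\]
Sorting the pairs by the way $J$ interlaces $I$ and by the separations on $J$ writes $Y_j$ as a sum of
$\binom{m+j}{j}K^j$ terms $Z(u)$ with $\abs{u}=m+j$. By \eqref{eq:occ}, $\E Y_j$ is at most
$K^j/(m!\,j!)$ and converges to this value. Dominated convergence gives
\[
  \P[W(\pi_n)=w]\to\sum_{j\geq0}\frac{(-K)^j}{m!\,j!}=\frac{e^{-K}}{m!}.\qedhere
\]
\end{proof}

The same weight appears when $T$ is viewed from an ancestor of its root. For $r\leq K$,
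Lemma~\ref{lem:tree} identifies $\rho$ with a vertex in generation $r$ of $D(W(\rho_r))$.

\begin{proposition}\label{prop:ancestor}
Let $0\leq r\leq K$, let $w$ be a word on $A$, and let $v$ be a vertex in generation $r$ of $D(w)$. Then
\[
  \P[W(\rho_r)=w\text{ and $\rho$ is identified with $v$}]\leq e^{-K}/\abs{w}!,
\]
with equality when $r=0$.
\end{proposition}

\begin{proof}
The configuration at $\rho_r$ consists of the points $U_1,\ldots,U_r$ together with a configuration
$\eta$, obtained from $\xi$ by raising each label by the number of $U_1,\ldots,U_r$ to its right. Given
$U_1,\ldots,U_r$, this shifts the index $k$ by a constant on each of $r+1$ intervals. The restrictions of
the $\xi_k$ to these intervals are independent, with laws not depending on $k$. So $\eta$ is distributed
as $\xi$ and is independent of $U_1,\ldots,U_r$. In particular, $\eta$ has $\Poi(K)$ points with labels in
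$A$, and given their number, their locations and labels are independent and uniform.

Let $m=\abs{w}$. The path from $\rho_r$ to $\rho$ bumps $U_r,\ldots,U_1$ in turn. Our event therefore
requires that $\eta$ have $m-r$ points with labels in $A$, that $U_r,\ldots,U_1$ have the ranks prescribed
by $v$ among the resulting $m$ points, and that the other $m-r$ labels spell out the rest of $w$. These
three requirements hold together with probability
\[
  \frac{e^{-K}K^{m-r}}{(m-r)!}\cdot\frac{(m-r)!}{m!}\cdot\frac1{K^{m-r}}=\frac{e^{-K}}{m!}.
\]
When $r=0$ they say exactly that $W(\rho)=w$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.5]{JSS}}]\label{thm:lwc}
The forest $F_n$, rooted at a uniformly random permutation, has local weak limit $T$.
\end{theorem}

\begin{proof}
Fix $r\geq1$ and take $K=2r$. For a finite rooted graph $H$, let $N_H(w)$ be the number of vertices in
generation $r$ of $D(w)$ whose $r$-ball is isomorphic to $H$.

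In $F_n$, $T$ or $D(w)$, the $r$-ball around a vertex consists of descendants of its $r$-th ancestor in
generations $0$ to $K$, provided this ancestor exists. By Lemma~\ref{lem:tree}, a good permutation
$\sigma$ is then the $r$-th ancestor of exactly $N_H(W(\sigma))$ permutations with $r$-ball $H$. No
permutation has two $r$-th ancestors, so
\[
  \P[F_n(r)\cong H]\geq\frac1{n!}\sum_{\sigma\text{ good}}N_H(W(\sigma))
  =\sum_w N_H(w)\,\P[\pi_n\text{ is good},\ W(\pi_n)=w],
\]
where $w$ runs over all words on $A$. Fatou's lemma, \eqref{eq:good} and Proposition~\ref{prop:word} give
the first inequality in
\begin{equation}\label{eq:fatou}
  \liminf_{n\to\infty}\P[F_n(r)\cong H]\geq\sum_w N_H(w)\frac{e^{-K}}{\abs{w}!}\geq\P[T(r)\cong H].
\end{equation}
The second is Proposition~\ref{prop:ancestor}, summed over all $w$ and all $v$ counted by $N_H(w)$.

Finally, apply Fatou's lemma and \eqref{eq:fatou} to the isomorphism classes $H'$ other than $H$. Since
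$T(r)$ is almost surely finite,
\[
  \limsup_{n\to\infty}\P[F_n(r)\cong H]\leq1-\sum_{H'\not\cong H}\P[T(r)\cong H']=\P[T(r)\cong H].\qedhere
\]
\end{proof}

It follows that equality holds throughout \eqref{eq:fatou}, so its middle term is a formula for the law
of $T(r)$.

\section{Combinatorics of downward paths}\label{sec:paths}

We begin in $T$. Sweep across $\xi$ from $1$ to $0$ with two counters, both starting at $0$. The
\defn{slow counter} increases by one on passing a point whose label equals its current value $c$. The
\defn{fast counter} increases by one on passing a point whose label lies in $\{0,\ldots,c\}$, where $c$ is
its own current value. As the $\xi_k$ are independent Poisson processes, the counters are pure birth chains
leaving state $c$ at rates $1$ and $c+1$, respectively. The slow counter is a Poisson process, and the fast
counter is one less than a Yule process started from $1$. Their final values $M$ and $L$ are thus almost
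surely finite, with
\[
  \P[M=k]=e^{-1}/k!,\qquad \P[L=k]=e^{-1}(1-e^{-1})^k\qquad(k\geq0);
\]
see \cite[Section~4.1.D]{KT} for the second formula. We denote these laws by $\Poi(1)$ and $\Geo(e^{-1})$.

\begin{lemma}\label{lem:counters}
The nearest and farthest leaves descending from $\rho$ are at distances $M$ and $L$.
\end{lemma}

\begin{proof}
Take a finite downward path from $\rho$, and let $\B$ be the set of points it bumps, so that its length is
$\abs{\B}$. For a point $x$ of $\xi$ with label $k(x)$, let $a(x)=\abs{\B\cap(x,1]}$. We regard $a$ as a
third counter, which increases on passing each point of $\B$. Until $x$ is bumped, its label drops once for
each bump to its right. Therefore:
\begin{enumerate}[label=(\roman*)]
  \item if $x\in\B$, then $0\leq k(x)\leq a(x)$;
  \item if the path ends at a leaf and $k(x)=a(x)$, then $x\in\B$.
\end{enumerate}
By (i), whenever $a$ is level with the fast counter and increases, so does the fast counter. Hence $a$ never
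overtakes it, and $\abs{\B}\leq L$. In particular, there is no infinite downward path. In the same way, (ii)
shows that the slow counter never overtakes $a$, so $\abs{\B}\geq M$ for every path to a leaf.

Now suppose we always bump the leftmost point of label $0$, until we reach a leaf. No label ever falls from
$0$ to $-1$, so a point $x\notin\B$ with $k(x)\geq0$ finishes with label $k(x)-a(x)>0$. This is the converse
of (i), and $a$ is the fast counter. If we instead always bump the rightmost point of label $0$, the bumps
proceed from right to left, so $k(x)=a(x)$ for all $x\in\B$. This is the converse of (ii), and $a$ is the
slow counter.
\end{proof}

In $F_n$ a card can be bumped many times. The next lemma, a form of \cite[Lemmas~4.5 and~4.6]{JSS}, controls
this.

\begin{lemma}\label{lem:length}
Take a downward path of length $\ell$ from $\pi\in\mathfrak{S}_n$, and let $\B=\{b_1<\cdots<b_m\}$ be the set
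of cards it bumps.
\begin{enumerate}[label=(\alph*)]
  \item Reading $\pi$ from right to left, the $j$-th card of $\B$ has separation in $\{0,\ldots,j-1\}$.
  \item For any integer $h\geq1$, we have $\ell\leq h\,2^{R}(1+1/h)^m$, where $R=\#\{j: b_j-j<h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before its first bump, a card loses one unit of separation each time another card jumps over it. The jumping
card started to its right and can do so only once. This proves (a).

For (b), put $d_j=b_j-j$, which is at least $1$ because card $1$ is never bumped. Let $S_j$ be the total
number of bumps of $b_j,\ldots,b_m$, so that $S_1=\ell$ and $S_{m+1}=0$. Between consecutive bumps of $b_j$,
this card travels from position $1$ to position $b_j$, so $b_j-1$ distinct cards of $\B$ jump over it. At
least $d_j$ of them are larger than $b_j$. Hence $b_j$ is bumped at most $1+S_{j+1}/d_j$ times, and
\[
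  S_j+h\leq S_{j+1}+h+1+\frac{S_{j+1}}{d_j}\leq\Bigl(1+\frac1{\min(d_j,h)}\Bigr)(S_{j+1}+h).
\]
The first factor on the right is at most $2$ if $d_j<h$ and is $1+1/h$ otherwise. Iterating from $j=1$ to
$j=m$ gives (b).
\end{proof}

\section{Limiting distributions and their moments}\label{sec:distributions}

Let $M_n$ and $L_n$ be the lengths of the shortest and longest downward paths from $\pi_n$ to a leaf.

\begin{theorem}[{\cite[Theorem~5.1]{JSS}}]\label{thm:limits}
As $n\to\infty$, we have $M_n\toL M\sim\Poi(1)$ and $L_n\toL L\sim\Geo(e^{-1})$. Moreover,
$\E M_n^p\to\E M^p$ and $\E L_n^p\to\E L^p$ for every $p>0$.
\end{theorem}

\begin{proof}
Fix $K$. By Proposition~\ref{prop:word} and the case $r=0$ of Proposition~\ref{prop:ancestor}, the word
$W(\pi_n)$ converges in law to $W(\rho)$. By Lemma~\ref{lem:tree} and \eqref{eq:good}, the first $K$
generations below $\pi_n$ converge in law to those below $\rho$. These generations determine $\min(M_n,K)$
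and $\min(L_n,K)$. As $K$ is arbitrary, Lemma~\ref{lem:counters} gives the convergence in distribution. Since
$M_n\leq L_n$, Proposition~\ref{prop:moments} below makes all powers of $M_n$ and $L_n$ uniformly integrable,
and so the moments converge.
\end{proof}

It remains to bound the moments of $L_n$. Choose a longest downward path from $\pi_n$ by any fixed rule, and
define $\B$ and $R$ for this path as in Lemma~\ref{lem:length}.

\begin{lemma}\label{lem:tails}
For $n\geq6$ and all integers $k\geq0$,
\[
  \P[\abs{\B}\geq2k]\leq2\,(11/12)^k\qquad\text{and}\qquad\P[R\geq k]\leq h^{2k}/k!.
\]
\end{lemma}

\begin{proof}
We may assume $1\leq k\leq n$. As in \eqref{eq:occ}, a given word of length $k$ has an occurrence inside a
given set of $s$ positions with probability at most $\binom sk(n-k)!/n!\leq(s/n)^k/k!$. Let
$q=\lfloor n/6\rfloor\geq n/12$. Suppose that $\abs{\B}\geq2k$, and read the cards of $\B$ from right to left
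in $\pi_n$. Either the first $k$ of them lie in the last $n-q$ positions, or the next $k$ lie in the first $q$
positions. By Lemma~\ref{lem:length}(a), the separations of the first $k$ form one of $k!$ words, and those of
the next $k$ form one of at most $(2k)^k$ words. Using $k!\geq(k/e)^k$ and $e/3<11/12$,
\[
  \P[\abs{\B}\geq2k]\leq k!\,\frac{(11/12)^k}{k!}+(2k)^k\,\frac{(1/6)^k}{k!}\leq2\,(11/12)^k.
\]

Next, suppose that $R\geq k$. As $b_j-j$ is nondecreasing, $j<b_j<j+h$ for all $j\leq k$. By
Lemma~\ref{lem:length}(a), the cards $b_1,\ldots,b_j$ all lie in the first $b_j$ positions of $\pi_n$. Given
the values and positions of $b_1,\ldots,b_{j-1}$, there are thus at most $h$ choices for $b_j$ and at most
$b_j-(j-1)\leq h$ choices for its position. Each of the at most $h^{2k}$ resulting placements of $k$ cards
occurs with probability $(n-k)!/n!\leq1/k!$.
\end{proof}

\begin{proposition}\label{prop:moments}
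For each $p>0$, the sequence $\E L_n^p$ is bounded.
\end{proposition}

\begin{proof}
Choose $h$ so that $\theta=(1+1/h)^{2p}$ satisfies $\theta^2<12/11$. For $n\geq6$, Lemma~\ref{lem:length}(b),
the Cauchy--Schwarz inequality and Lemma~\ref{lem:tails} give
\[
  (\E L_n^p)^2\leq h^{2p}\,\E\bigl[4^{pR}\bigr]\,\E\bigl[\theta^{\abs{\B}}\bigr]
  \leq h^{2p}\Biggl(\sum_{k\geq0}\frac{(4^ph^2)^k}{k!}\Biggr)
  \Biggl(\sum_{k\geq0}2\,\theta^{2k+1}\Bigl(\frac{11}{12}\Bigr)^k\Biggr).
\]
Both series converge, and neither depends on $n$.
\end{proof}

\section{Further questions}

The count in Theorem~\ref{thm:lwc} works because a permutation and its ancestor are equally likely. This
fails for the Ewens and Mallows distributions, whose local limits are asked for in \cite[Section~6]{JSS}.

\begin{question}
Can these limits be found by a weighted version of the count, in which each descendant is weighted by its
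probability relative to that of its ancestor?
\end{question}

\end{document}
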